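# The Cho–Hong–Lau algebras are Sklyanin algebras, and the structure of their non-Sklyanin relatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirvasitu and Smith reported that the Cho–Hong–Lau algebras $R(a,b,c,d)$ are almost never Sklyanin algebras. That conclusion rests on a sign error. We prove that they are Sklyanin algebras on an explicit dense open subset of all of $\mathbb P^3$, not only of the quadric in the conjecture of Cho, Hong and Lau. We determine this subset exactly, together with the elliptic curve and the translation. We then settle the questions of Chirvasitu and Smith on the Hilbert series and Koszulity of the non-Sklyanin algebras $A(\alpha_1,\alpha_2,\alpha_3)$.

## 1. Introduction

Let $K$ be an algebraically closed field of characteristic $\neq2$, and fix $\iota=\sqrt{-1}$. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, isomorphisms of algebras are graded, $[x,y]=xy-yx$ and $\{x,y\}=xy+yx$.

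For $\alpha\in K^3$, the algebra $A(\alpha)$ has generators $x_0,\dots,x_3$ and relations
$$[x_0,x_i]=\alpha_i\{x_j,x_k\},\qquad \{x_0,x_i\}=[x_j,x_k].$$
Put
$$\Delta=\alpha_1+\alpha_2+\alpha_3+\alpha_1\alpha_2\alpha_3,\qquad \Delta'=1+\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1,$$
so that $\prod(1\pm\alpha_i)=\Delta'\pm\Delta$. Call $\alpha$ *exceptional* if $(\alpha_i,\alpha_j)=(-1,1)$ for some cyclic $(i,j,k)$.

We call $A(\alpha)$ an *elliptic Sklyanin algebra* if $\Delta=0$, $\alpha_1\alpha_2\alpha_3\ne0$, and $\alpha$ is not exceptional. In that case either no $\alpha_i$ is $\pm1$ (the *non-degenerate* case), or $\alpha$ is a cyclic permutation of $(\beta,1,-1)$ with $\beta\neq0,\pm1$. Such an algebra comes with an elliptic curve $E$ and a translation $\tau$.

For $P=(a:b:c:d)\in\mathbb P^3$, the algebra $R(P)$ of Cho, Hong and Lau [CHL] has generators $X_1,\dots,X_4$ and relations
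$$\begin{aligned}
R_1&=aX_4X_3+bX_3X_4+cX_3X_2+dX_4X_1,\\
R_2&=aX_3X_2+bX_2X_3+cX_4X_3+dX_1X_2,\\
R_3&=aX_2X_1+bX_1X_2+cX_1X_4+dX_2X_3,\\
R_4&=aX_1X_4+bX_4X_1+cX_2X_1+dX_3X_4,\\
R_5&=a[X_3,X_1]+c(X_4^2-X_2^2),\\
R_6&=b[X_4,X_2]+d(X_3^2-X_1^2).
\end{aligned}$$
For $\eta=(a',b',c',d')$ put
$$Z(\eta)=a'\{X_1,X_3\}+b'\{X_2,X_4\}+c'(X_2^2+X_4^2)+d'(X_1^2+X_3^2).$$

### Previous work

We follow the account of the conjectures in [CS, §§1.7, 6.2]. All references to [CS] are to the arXiv version. Cho, Hong and Lau conjectured that $R(P)$ is a Sklyanin algebra when $ac+bd=0$. They also conjectured that its centre is generated by $Z(P)$ and $Z(P')$, where $P'$ is the derivative of their parametrization $v\mapsto P(v)$.

To my knowledge, the best previous results on these two families are those of Chirvasitu and Smith [CS].

* They show that $R(P)$ is a Sklyanin algebra, with $\tau$ of order 4, at the general points of two lines on the quadric $ac+bd=0$. They assert that it is not one at the general point of the quadric [CS, Prop. 5.2]. They also find two central quadratic elements for general $P$.
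* When $\alpha_1\alpha_2\alpha_3\Delta\ne0$, they show that the $x_m^2$ are central in $A(\alpha)$ and that the relations are determined by 20 points of $\mathbb P^3\times\mathbb P^3$.
* In [CS, §1.10] they ask whether $\Delta\neq0$ implies that the graded pieces of $A(\alpha)$ have dimensions $1,4,10,16,19,20,20,\dots$, as computations of F. Moore suggest. They also leave open Koszulity and the structure of $A(\alpha)[\Omega^{-1}]_0$ for a general combination $\Omega$ of the $x_m^2$.

**The negative assertion in the first item is incorrect.** Remark 2 locates the error. The results in the second item are unaffected.

### Results

We use the coordinates
$$(s_0,s_1,s_2,s_3)=(a-b,\;c-d,\;c+d,\;a+b),\qquad t_m=s_m^2 .$$
Call $P$ *admissible* if $t_0,\dots,t_3$ are distinct. This is exactly the genericity hypothesis of [CS, Prop. 5.2]. For admissible $P$, let $C_P$ be the intersection of those quadrics in the net spanned by
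$$ac,\qquad bd,\qquad a^2-b^2+c^2-d^2$$
that pass through $P$. It contains $o=(1:-1:0:0)$.

**Theorem A.** *Let $P$ be any point of $\mathbb P^3$.*

1. *$R(P)$ is isomorphic to an elliptic Sklyanin algebra if and only if $P$ is admissible. In that case $R(P)\cong A(\alpha)$ with*
$$\alpha_i=\frac{t_j-t_k}{t_0-t_i}.\tag{1}$$
2. *Every elliptic Sklyanin algebra is isomorphic to some $R(P)$ with $ac+bd=0$.*
3. *For admissible $P$, the curve $C_P$ is smooth of genus one. Taking $o$ as origin, $(E,\tau)\cong(C_P,P)$.*
4. *$R(P)$ is a domain with Hilbert series $(1-t)^{-4}$ if and only if $P$ lies on none of the twelve lines $\{s_0=\pm s_i,\ s_j=\pm s_k\}$ (independent signs). It is then noetherian and Artin–Schelter regular of dimension 4.*
5. *For admissible $P$, the element $Z(\eta)$ is central for every $\eta$ on the tangent line to $C_P$ at $P$. If $K=\mathbb C$ and $P$ has infinite order on $C_P$, the centre is $\mathbb C[Z(P),Z(\eta)]$ for any point $\eta\ne P$ of that line.*

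Part (5) gives the conjectured form of the centre at non-torsion points, for any local parametrization of any curve $C_P$. We do not use the explicit series of [CHL]. A restriction on torsion is needed, because Sklyanin algebras at torsion points are finite over their centres [ST].

**Theorem B.** *Suppose $\Delta\ne0$ and let $A=A(\alpha)$. Then all $x_m^2$ are central, the quadratic dual $A^!$ has Hilbert series $1+4t+6t^2$, and $A$ is not Koszul. Moreover:*

1. *If $\alpha_1\alpha_2\alpha_3\Delta'\ne0$, the dimensions of the $A_n$ are $1,4,10,16,19,20,20,\dots$. There is a graded embedding*
$$A\hookrightarrow\Lambda[t],\qquad \Lambda=K^4\times M_2(K)^4,$$
*which is bijective in degrees $\ge5$. Hence $A[\Omega^{-1}]_0\cong\Lambda$ for general $\Omega$. The centre of $A$ is generated by the $x_m^2$ and four explicit cubic elements.*
2. *If $\alpha_1\alpha_2\alpha_3\neq0$ and $\Delta'=0$, the dimensions are $1,4,10,16,20,24,\dots$, with $\dim A_n=4n+4$ for $n\ge3$.*
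3. *If $\alpha_1\alpha_2\alpha_3=0$, then $A$ maps onto a polynomial ring in two variables.*

So, for $\Delta\neq0$, Moore's sequence is correct exactly when $\alpha_1\alpha_2\alpha_3\Delta'\neq0$. It fails, for example, at $\alpha=(2,3,-7/5)$ over $\mathbb C$. We do not compute the full Hilbert series in case (3).

## 2. Quoted results

**(F1)** If $\Delta=0$ and $\alpha$ is not exceptional, then $A(\alpha)$ is a noetherian domain, Artin–Schelter regular of dimension 4, with Hilbert series $(1-t)^{-4}$ [SS, Thm. 0.3]. These properties are preserved by twisting by a graded automorphism [Zh].

**(F2)** For an elliptic Sklyanin algebra, the zero locus $\Gamma\subset\mathbb P^3\times\mathbb P^3$ of the relations is the graph of an automorphism of the union of four points and an elliptic curve $E$. The curve is cut out by
$$q=\sum x_m^2,\qquad q_i=x_0^2-\alpha_j\alpha_kx_i^2-\alpha_kx_j^2+\alpha_jx_k^2 .$$
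On $E$ the automorphism is a translation $\tau$, which has order 4 in the case $(\beta,1,-1)$. See [SS, §2] and [CS, §3.5, Prop. 5.3].

**(F3)** A non-degenerate Sklyanin algebra is Koszul, and
$$\Omega_1=-x_0^2+x_1^2+x_2^2+x_3^2,\qquad \Omega_2=x_0^2+\alpha_2\alpha_3x_1^2-\alpha_3x_2^2+\alpha_2x_3^2$$
form a central regular sequence [SS]. The quotient by them is therefore Koszul [PP, Ch. 2], with Hilbert series $(1+t)^2/(1-t)^2$. Over $\mathbb C$, if $\tau$ has infinite order, the centre is $\mathbb C[\Omega_1,\Omega_2]$ [LS].

**(F4)** If $\alpha_1\alpha_2\alpha_3\ne0$ and $r_i^2=\alpha_i$, then
$$\psi_i:(x_0,x_i,x_j,x_k)\mapsto(r_jr_kx_i,\,-\iota x_0,\,-\iota r_jx_k,\,-r_kx_j)$$
is an automorphism of $A(\alpha)$. This is a direct substitution; see [CS, Prop. 2.1], following [Sk].

## 3. Proof of Theorem A(1), (2) and (4)

**Lemma 1.** *$R(P)$ has generators $z_0,\dots,z_3$ and defining relations*
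$$(s_0-s_i)[z_0,z_i]=(s_j-s_k)\{z_j,z_k\},\qquad (s_j+s_k)\{z_0,z_i\}=(s_0+s_i)[z_j,z_k].\tag{2}$$

*Proof.* As in [CS, Prop. 5.1], write $X_1=u_1+u_2$, $X_3=u_1-u_2$, $X_2=u_0+u_3$ and $X_4=u_0-u_3$. Expanding gives
$$\begin{aligned}
\tfrac12(R_1+R_2+R_3+R_4)&=(s_2+s_3)\{u_0,u_1\}-(s_0+s_1)[u_2,u_3],\\
\tfrac12(R_1-R_2+R_3-R_4)&=(s_0-s_1)[u_0,u_1]-(s_2-s_3)\{u_2,u_3\},\\
\tfrac12(R_1-R_2-R_3+R_4)&=-(s_0-s_2)[u_0,u_2]-(s_3-s_1)\{u_3,u_1\},\\
\tfrac12(R_1+R_2-R_3-R_4)&=-(s_3+s_1)\{u_0,u_2\}-(s_0+s_2)[u_3,u_1],\\
R_5&=(s_0+s_3)[u_1,u_2]-(s_1+s_2)\{u_0,u_3\},\\
R_6&=(s_1-s_2)\{u_1,u_2\}-(s_0-s_3)[u_0,u_3].
\end{aligned}$$
Now put $(u_0,u_1,u_2,u_3)=(\iota z_0,z_1,\iota z_2,z_3)$. ∎

**Remark 2 (the error in [CS]).** In the notation $(p,q,r,s)=(s_3,s_0,s_2,s_1)$ of [CS], the fourth line says
$$\{u_0,u_2\}=-\frac{q+r}{p+s}\,[u_3,u_1].$$
This agrees with [CS, Prop. 5.1], but the minus sign is dropped in the proof of [CS, Prop. 5.2]. The effect is to replace $\alpha_2$ by $-\alpha_2$.

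For example, over $\mathbb C$ the point $P=(1:2:8:-4)$ is admissible and lies on the quadric but not on their two lines. Formula (1) gives $\alpha=(-7/143,\,9,\,-16)$, for which $\Delta=0$. Their formula gives $-9$ in place of $9$.

Write $R[s]$ for the algebra with relations (2). It is unchanged if the indices $1,2,3$ are permuted cyclically in both $s$ and $z$. Substitution in (2) gives two more symmetries.

* **(S1)** The map $(z_0,z_i,z_j,z_k)\mapsto(z_i,-z_0,z_k,-z_j)$ is an isomorphism $R[s]\to R[s']$, where $s'$ is obtained by negating $s_j$ and $s_k$.
* **(S2)** Let $\gamma_i$ be the automorphism that negates $z_j,z_k$ and fixes $z_0,z_i$. Replacing each $z_mz_n$ by $z_m\gamma_i(z_n)$ in (2) gives the relations of $R[s'']$, where $(s''_0,s''_i,s''_j,s''_k)=(s_i,s_0,-s_k,-s_j)$. So $R[s'']$ is the twist of $R[s]$ by $\gamma_i$.

Put $J_i=t_0-t_i$ and $N_i=J_j+J_k-J_i$. Then (1) reads $\alpha_i=(J_k-J_j)/J_i$, which is the form of Sklyanin's original structure constants.

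**Lemma 3.** *If all $J_i$ and all $s_j+s_k$ are nonzero, then $R[s]\cong A(\alpha)$ with $\alpha$ as in (1). Moreover $\Delta=0$ and $\alpha$ is not exceptional.*

*Proof.* Choose $\nu_i$ with $\nu_i^2=(s_0+s_i)/(s_j+s_k)\neq0$. The substitution $x_0=z_0$, $x_i=\nu_j\nu_kz_i$ turns (2) into the relations of $A(\alpha)$. We have
$$1+\alpha_i=N_j/J_i,\qquad 1-\alpha_j=N_i/J_j.\tag{3}$$
Hence $\prod(1+\alpha_i)=\prod(1-\alpha_i)$, which says that $\Delta=0$. Since $N_i+N_j=2J_k\neq0$, the two quantities in (3) do not both vanish. ∎

**Proof of A(1).** Suppose $P$ is admissible. Then Lemma 3 applies and all $\alpha_i\ne0$, so $R(P)$ is an elliptic Sklyanin algebra.

Suppose $P$ is not admissible. Up to sign, the twelve coefficients in (2) are the $s_m\pm s_n$ with $m<n$. So the coefficient of some $[z_g,z_h]$ or $\{z_g,z_h\}$ vanishes. Killing the other two generators leaves at most one relation, of the form $z_gz_h=\pm z_hz_g$. The first projection of $\Gamma$ therefore contains a line. By (F2), $R(P)$ is not an elliptic Sklyanin algebra. ∎

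In particular $\Gamma$ is infinite for every $P$, so the 20-point configuration never occurs for $R(P)$.

**Proof of A(2).** Let $A(\alpha)$ be an elliptic Sklyanin algebra. The linear system $\alpha_iJ_i+J_j-J_k=0$ has determinant $\Delta=0$, so it has a nonzero solution $(J_1,J_2,J_3)$.

If $J_i=0$, then $J_j=J_k\ne0$, which forces the exceptional values $(\alpha_j,\alpha_k)=(-1,1)$. So the $J_i$ are nonzero. They are distinct because the $\alpha_i$ are nonzero.

Some $N_i$ is nonzero, and after a cyclic relabelling we may assume $N_1\ne0$. Put $t_0=J_2J_3/N_1$ and $t_i=t_0-J_i$. The $t_m$ are distinct and $t_0t_1=t_2t_3$. Choose square roots $s_m$ with $s_0s_1+s_2s_3=0$. Since $s_0s_1+s_2s_3=2(ac+bd)$, part (1) finishes the proof. ∎

**Proof of A(4).** On a line $s_0=\pm s_i$, $s_j=\pm s_k$, consider the two relations (2) with index $i$. Either one of them is trivial, so that $\dim R(P)_2>10$, or they force $z_jz_k=0$ or $z_0z_i=0$.

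Off the twelve lines, some $t_m$ differs from the other three. After twisting by (S2) we may assume it is $t_0$, so that all $J_i\ne0$. Using (S1) and $s\mapsto-s$, we may change the signs of $s_1,s_2,s_3$ at will. Choose them so that $s_j=s_k$ whenever $t_j=t_k$.

If at most one of $s_1,s_2,s_3$ is zero, then all $s_j+s_k\neq0$, and Lemma 3 and (F1) apply. Otherwise we may assume $s_1=s_2=0$. Then $c=d=0$ and $4ab=t_3-t_0\ne0$. So the algebra is a skew polynomial ring in $X_1,\dots,X_4$, which has all the stated properties. ∎

## 4. Proof of Theorem A(3)

Fix a vector representing the admissible point $P$. We show that $(E,\tau)$ and $(C_P,P)$ both have the following description.

> (∗) There is a degree-two map $\wp$ from the curve to $\mathbb P^1$, branched at $t_0,\dots,t_3$, which sends the origin to $t_0$ and the marked point to $\infty$.

This suffices. Two such double covers are isomorphic over $\mathbb P^1$. The isomorphism matches the origins and, after composing with $-1$ if necessary, the marked points.

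**The pair $(E,\tau)$.** From (3) and the identity $1+\alpha_j\alpha_k=J_iN_i/(J_jJ_k)$ we get
$$q-q_i=\frac{N_i}{J_jJ_k}\,(J_1x_1^2+J_2x_2^2+J_3x_3^2).$$
Some $N_i$ is nonzero, so $E=\{\sum x_m^2=\sum t_mx_m^2=0\}$. No point of $E$ has two zero coordinates.

Let $\chi(T)=\prod(T-t_m)$. The line $\sum y_m=\sum t_my_m=0$ is parametrized by $y_m=(t_m-\theta)/\chi'(t_m)$ with $\theta\in\mathbb P^1$. Squaring the coordinates thus defines a map $\theta:E\to\mathbb P^1$. It is the quotient by the group $(\mathbb Z/2)^3$ of sign changes, and it is branched exactly at the $t_m$.

Choose an origin on $x_0=0$. The involution $x_0\mapsto-x_0$ fixes it, so it is $-1$. The changes of two signs act freely, so they are the translations by the points of order two. Hence $\theta(p)=\wp(2p)$ for an even map $\wp$ of degree two. This map is branched at the $t_m$ and sends the origin to $t_0$.

Consider $p=(r_1r_2r_3:r_1:r_2:r_3)$, where $r_i^2=\alpha_i$. Its coordinates satisfy
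$$x_m^2\,\chi'(t_m)=(t_1-t_2)(t_2-t_3)(t_3-t_1)\quad\text{for every }m.$$
So $p\in E$ and $\theta(p)=\infty$. Direct substitution shows that the six relations of $A(\alpha)$ vanish at $(p,-p)$. Therefore $\tau=-2p$ and $\wp(\tau)=\infty$, which proves (∗).

**The pair $(C_P,P)$.** Regard $s_m,t_m,J_i$ as forms on $\mathbb P^3$, and put $Q_i=s_0s_i+s_js_k$. Then
$$Q_1=2(ac+bd),\qquad Q_2=2(ac-bd),\qquad Q_3=a^2-b^2+c^2-d^2.$$
Since $Q_j\pm Q_k=(s_0\pm s_i)(s_j\pm s_k)$, we have
$$Q_j^2-Q_k^2=J_kJ_i-J_iJ_j.\tag{4}$$
Thus the numbers $\kappa_i=Q_i(P)$ have distinct squares. On $C_P$ we have $Q_i=\kappa_i\lambda$ for a quadratic form $\lambda$ with $\lambda(P)=1$.

In the coordinates $h_0=\sum s_m$ and $h_i=s_0+s_i-s_j-s_k$, we have $h_0^2-h_i^2=4(Q_j+Q_k)$. So $C_P$ is cut out by two diagonal quadrics, and on it $h_0^2-h_i^2=4(\kappa_j+\kappa_k)\lambda$. The three numbers $\kappa_j+\kappa_k$ are nonzero and distinct, so no point of $C_P$ has two zero $h$-coordinates. Equivalently, all $2\times2$ minors of the coefficient matrix of the two quadrics are nonzero. By the Jacobian criterion, $C_P$ is a smooth quartic curve of genus one.

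On $C_P$ the form $\lambda$ vanishes at the eight points $h=(1:\pm1:\pm1:\pm1)$, and these zeros are simple by Bézout's theorem. In $s$-coordinates they are the four coordinate points, including $o=(1:0:0:0)$, and four points with $t_0=t_1=t_2=t_3$.

By (4), the first of the following rational functions on $C_P$ does not depend on $i$:
$$U=\kappa_i^2-\frac{J_jJ_k}{\lambda^2},\qquad W=\frac{J_1J_2J_3}{\lambda^3}.$$
They satisfy $W^2=\prod(\kappa_i^2-U)$.

The form $J_1J_2$ is nonzero at $o$. At each other coordinate point, one of its factors vanishes to order at least two. At the remaining four zeros of $\lambda$, both factors vanish. So $U$ has exactly one pole, a double pole at $o$.

Consequently $(U,W)$ is an isomorphism from $(C_P,o)$ onto the Weierstrass curve $W^2=\prod(\kappa_i^2-U)$. In particular $U$ is branched at $\infty$ and at the $\kappa_i^2$. Define
$$\wp=t_0(P)-\frac{(J_1J_2J_3)(P)}{U-U(P)}.$$
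Since $\kappa_i^2-U(P)=(J_jJ_k)(P)$, this function equals $t_i(P)$ where $U=\kappa_i^2$. It equals $t_0(P)$ at $o$ and $\infty$ at $P$. This proves (∗). ∎

## 5. Proof of Theorem A(5)

In the free algebra put $D_i=[z_0,z_i^2]$ and $S_i=z_jz_iz_k+z_kz_iz_j$. Then
$$\begin{aligned}
\{z_i,[z_0,z_i]\}&=D_i,&\qquad \{z_i,\{z_j,z_k\}\}&=S_j+S_k,\\
[z_i,\{z_0,z_i\}]&=-D_i,&\qquad [z_i,[z_j,z_k]]&=S_j-S_k.
\end{aligned}\tag{5}$$
Hence, for every $s$, the following hold in $R[s]$:
$$(s_0-s_i)D_i=(s_j-s_k)(S_j+S_k),\qquad (s_j+s_k)D_i=(s_0+s_i)(S_k-S_j).\tag{6}$$

Write $\eta$ in $s$-coordinates and put $c_m(\eta)=\sum_n\eta_n-2\eta_m$. The substitution in Lemma 1 gives
$$Z(\eta)=-c_0(\eta)z_0^2+\sum_i c_i(\eta)z_i^2 .$$
Adding the two equations (6) gives $c_i(s)D_i=c_k(s)S_k-c_j(s)S_j$. Summing over $i$ shows that $z_0$ commutes with $Z(s)$.

Let $F_m$ be the product of the three pairwise sums of the $s_n$ with $n\ne m$. The second equation of (6) gives
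$$F_iD_i=(s_0+s_1)(s_0+s_2)(s_0+s_3)(S_k-S_j).$$
So $z_0$ also commutes with $F=-F_0z_0^2+\sum F_iz_i^2$.

Define $\xi=\xi(s)$ by $\xi_m=s_m^3+\prod_{n\ne m}s_n$. Fix $m$, and let $\epsilon_1,\epsilon_2,\epsilon_3$ be the elementary symmetric functions of the $s_n$ with $n\ne m$. Then $F_m=\epsilon_1\epsilon_2-\epsilon_3$, and
$$c_m(\xi)+2F_m=\epsilon_1^3-\epsilon_1\epsilon_2+s_m\epsilon_2-s_m^3=M\,c_m(s),\qquad M=\sum_{n\le n'}s_ns_{n'}.$$
Therefore $Z(\xi)=M\,Z(s)-2F$ commutes with $z_0$.

The isomorphism (S1) sends $Z(s)$ to $Z(s')$, $Z(\xi(s))$ to $Z(\xi(s'))$, and $z_i$ to $-z_0$. So both elements commute with every $z_i$ as well. Thus $Z(s)$ and $Z(\xi)$ are central for **every** $P\in\mathbb P^3$. For $Z(s)$ this recovers [CS, Prop. 6.3], whose symmetry argument we have followed.

Now let $P$ be admissible. The derivative of $Q_i$ in the direction $\xi$ is $(\sum t_m)Q_i$, so $\xi$ lies on the tangent line to $C_P$ at $P$. If $\xi=\mu s$, every $t_m$ would be a root of $T^2-\mu T+s_0s_1s_2s_3$, which is impossible. So $s$ and $\xi$ span the tangent line, and the first assertion follows by linearity of $Z$.

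If $K=\mathbb C$ and $P$ has infinite order, so does $\tau$, by part (3). The algebra is then non-degenerate by (F2). By (F3), its centre is generated by its degree-two part, which has dimension two. Since $Z$ is injective, that part is spanned by $Z(P)$ and $Z(\eta)$. ∎

## 6. Degree three when $\Delta\ne0$

From now on $\Delta\neq0$. Put $y_g=x_g^2$ and $Y=\operatorname{span}(y_0,\dots,y_3)$. Identify $\{0,1,2,3\}$ with the Klein four-group $G$, with identity $0$. Then $A$ is $G$-graded, with $x_g$ in degree $g$.

**Lemma 4.** *$Y$ is central and $\dim A_3=16$. If $\alpha_1\alpha_2\alpha_3\Delta'\ne0$, then $A_3=YA_1$.*

*Proof.* We prove this for the more general relations
$$[x_0,x_i]=\mu_i\{x_j,x_k\},\qquad [x_j,x_k]=\lambda_i\{x_0,x_i\},\qquad \lambda_i\mu_i=\alpha_i.$$
The substitutions in (S1) preserve this form and the products $\lambda_i\mu_i$. They permute the four $G$-components of degree three transitively. So it suffices to treat the component of $G$-degree $0$.

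Use (5) with $x$ in place of $z$. It gives $D_i=\mu_i(S_j+S_k)$ and $S_k-S_j=\lambda_iD_i$. Hence
$$(1-\alpha_i)S_k=(1+\alpha_i)S_j.$$
This system has determinant $\pm2\Delta$. So all $S_i$ and $D_i$ vanish, and $x_0$ commutes with $Y$.

The component is therefore spanned by the ten elements $x_0^3$, $y_ix_0$, $x_ix_0x_i$ and $T_i=x_kx_ix_j-x_jx_ix_k$. Take the commutator of $x_i$ with the first relation and its anticommutator with the second:
$$2x_ix_0x_i-2y_ix_0=\mu_i(T_j-T_k),\qquad T_j+T_k=\lambda_i(2x_ix_0x_i+2y_ix_0).$$
The first equation eliminates $x_ix_0x_i$. The second then becomes
$$4\lambda_i\,y_ix_0=(1-\alpha_i)T_j+(1+\alpha_i)T_k.\tag{7}$$

These three equations are linearly independent. Those with $\lambda_i\ne0$ each contain an unknown that occurs in no other, and the rest read $T_j+T_k=0$. So the component has dimension at most 4. Since $\dim A_3\ge64-2\cdot24$, we get $\dim A_3=16$.

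The right-hand sides of (7) have determinant $2\Delta'$. If $\Delta'\ne0$, all $T_i$ lie in $Yx_0$, so the component equals $Yx_0$. ∎

Let $V=A_1$ and let $I\subset V^{\otimes2}$ be the space of relations. The equality $\dim A_3=16$ says that $(I\otimes V)\cap(V\otimes I)=0$, that is, $A^!_3=0$. So $A^!$ has Hilbert series $1+4t+6t^2$. If $A$ were Koszul, its Hilbert series would be $(1-4t+6t^2)^{-1}$, whose coefficient of $t^5$ is $-80$. This proves the opening assertions of Theorem B.

If $\alpha_i=0$, then $A/(x_0,x_i)=K[x_j,x_k]$. This proves B(3).

## 7. Proof of Theorem B(1)

### Eight representations

Assume $\alpha_1\alpha_2\alpha_3\ne0$. Let $e_0=1,e_1,e_2,e_3$ be quaternion units in $M_2(K)$, so that $e_i^2=-1$ and $e_je_k=-e_ke_j=e_i$. Define graded homomorphisms as follows.

* $\pi_g:A\to K[t]$ sends $x_g$ to $t$ and the other generators to $0$.
* $\rho_0:A\to M_2(K)[t]$ sends $x_g$ to $e_gt$. This is Sklyanin's representation by Pauli matrices [Sk], which does not require $\Delta=0$.
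* $\rho_i=\rho_0\psi_i$.

Together they give $\Phi:A\to\Lambda[t]$. The element $\rho_m(x_g)$ is a nonzero multiple of $e_{g+m}t$. It follows that each $\ker\rho_m$ is $G$-graded. So is each $\ker\pi_g$, and hence so is $\ker\Phi$.

For $l\in Y$ write $\rho_m(l)=p_m(l)t^2$. On $(y_0,y_i,y_j,y_k)$ these functionals take the values
$$p_0:\ (1,-1,-1,-1),\qquad p_i:\ (-\alpha_j\alpha_k,\,-1,\,\alpha_j,\,-\alpha_k).$$
Put
$$f_0=y_0-\sum_i\alpha_j\alpha_ky_i,\qquad f_i=y_0+y_i-\alpha_i(y_j-y_k).$$
Substitution gives $p_m(f_n)=0$ for $m\ne n$, and $p_m(f_m)=\pm\Delta'$.

For the rest of this section assume also $\Delta'\neq0$. Then the $f_m$ form a basis of $Y$ and the $p_m$ form a basis of $Y^*$. Every coefficient of every $f_m$ is nonzero. Let $f_{m,g}$ be the multiple of $f_m$ whose $y_g$-coefficient is 1.

### Relations in higher degree

For $m\ne n$ put $w_{mn}=\{x_m,x_n\}$, and let $m',n'$ be the other two indices. By the defining relations, $w_{mn}$ is a nonzero multiple of $[x_{m'},x_{n'}]$. Since squares are central, $w_{mn}$ commutes with $x_m,x_n$ and anticommutes with $x_{m'},x_{n'}$.

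The six $w_{mn}$ span the same space as the $x_gx_h$ with $g\neq h$. Every $\pi_g$ kills $w_{mn}$, while $\rho_g(w_{mn})\ne0$ exactly when $g\in\{m,n\}$.

Call a monomial in $f_0,\dots,f_3$ *mixed* if it involves at least two of them.

**Lemma 5.**

* *(a) $f_mw_{m'n'}=f_nw_{m'n'}=0$.*
* *(b) $w_{mn}^2\in\operatorname{span}(y_0y_1,y_0y_2,y_0y_3)$.*
* *(c) If $f,f'$ are mixed monomials of the same degree, then $fx_g$ is a scalar multiple of $f'x_g$.*
* *(d) Mixed monomials annihilate $x_gx_h$ for $g\ne h$.*

*Proof.* Put $w=w_{mn}$. Given $g$, let $h=g+m+n$, so that $\{g,h\}$ is $\{m,n\}$ or $\{m',n'\}$. Put $\varepsilon=1$ in the first case and $\varepsilon=-1$ in the second. By Lemma 4 and the $G$-grading,
$$wx_h=l_gx_g\quad\text{for some }l_g\in Y.\tag{8}$$
Applying the four $\rho$'s shows that $l_g$ is a nonzero element of $Kf_m+Kf_n$. Applying $\pi_g$ shows that its $y_g$-coefficient is zero. So $l_g$ is a nonzero multiple of $f_{m,g}-f_{n,g}$.

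Multiply (8) on each side by $x_h$, and then on each side by $x_g$. This gives
$$l_g(x_hx_g-\varepsilon x_gx_h)=0,\qquad 2l_gy_g=w(x_hx_g+\varepsilon x_gx_h).$$
The two expressions in parentheses are nonzero multiples of $w_{m'n'}$ and $w$, respectively. The second equation with $g=0$ proves (b).

The four $l_g$ are not all proportional, since otherwise all their coefficients would vanish. So they span $Kf_m+Kf_n$, and the first equation proves (a).

By (a), $f_{m'}w=0$. So (8) gives $f_{m',g}(f_{m,g}-f_{n,g})x_g=0$ for any three distinct indices $m',m,n$. Hence all the elements $f_{m,g}f_{n,g}x_g$ with $m\ne n$ are equal, say to $v$. Moreover
$$f_{m,g}v=f_{m,g}f_{n,g}f_{m',g}x_g=f_{n,g}v.$$
So every mixed monomial of degree $d$ in the $f_{m,g}$ sends $x_g$ to $f_{0,g}^{d-2}v$. This proves (c).

By (c) with $g=m$, a mixed quadratic monomial times $w_{mn}$ is a multiple of $f_{m'}f_{n'}w_{mn}$, which is zero by (a). This proves (d). ∎

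### A basis

Let $Y^d$ denote the span of the products of $d$ elements of $Y$. Since $A_3=YA_1$, the $G$-components of $A_{2d+1}$ are the $Y^dx_g$. For $d\ge1$, those of $A_{2d}$ are $Y^d$ and the three spaces $Y^{d-1}w_{0i}+Y^{d-1}w_{jk}$.

For each component we give a spanning set whose image under $\Phi$ is linearly independent.

*The component $Y^dx_g$.* For $d=0$ take $x_g$. For $d=1$ take the four $f_mx_g$. For $d\ge2$, by (c), take the four $f_m^dx_g$ together with $f_0^{d-1}f_1x_g$. For $d\geq1$, the map $\rho_m$ is nonzero on $f_m^dx_g$ and zero on the other listed elements. The map $\pi_g$ is nonzero on the fifth element. So the dimensions are $1,4,5,5,\dots$.

*The component $Y^{d-1}w_{0i}+Y^{d-1}w_{jk}$.* For $d=1$ take $w_{0i}$ and $w_{jk}$, which are separated by $\rho_0$ and $\rho_j$. For $d\ge2$, by (a) and (d), take
$$f_0^{d-1}w_{0i},\quad f_i^{d-1}w_{0i},\quad f_j^{d-1}w_{jk},\quad f_k^{d-1}w_{jk}.$$
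These are nonzero only under $\rho_0,\rho_i,\rho_j,\rho_k$, respectively. So the dimensions are $2,4,4,\dots$.

*The component $Y^d$.* For $d=1$ take the $y_g$, which are separated by the $\pi_g$.

For $d=2$ we have $4y_gy_h=\{x_g,x_h\}^2-[x_g,x_h]^2$. So by (b), $Y^2$ is spanned by the four $y_g^2$ and the three $y_0y_i$. If a linear combination of these lies in $\ker\Phi$, the $\pi_g$ show that it has the form $y_0l$ with $l\in\operatorname{span}(y_1,y_2,y_3)$. Since all $p_m(y_0)\ne0$, the $\rho_m$ then give $l=0$.

For $d\ge3$, write a mixed monomial as $f_mf_n$ times a polynomial in the $y_g$. By (d) and (c), it is a combination of the $f_0f_1y_g^{d-2}$. So $Y^d$ is spanned by these four elements and the four $f_m^d$. Applying first the $\rho_m$ and then the $\pi_g$ proves independence. So the dimensions for $d\geq1$ are $4,7,8,8,\dots$.

It follows that $\Phi$ is injective. Adding up, the odd degrees have dimensions $4,16,20,20,\dots$ and the even degrees have dimensions $1,10,19,20,20,\dots$. Since $\dim\Lambda=20$, the map $\Phi$ is bijective in degrees $\ge5$.

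If $\Omega\in Y$ is killed by none of the eight representations, then $\Phi(\Omega)$ is $t^2$ times a central unit of $\Lambda$. Hence $A[\Omega^{-1}]\cong\Lambda[t^{\pm1}]$, whose degree-zero part is $\Lambda$.

Finally, an element of $A$ is central exactly when its image under every $\rho_m$ is scalar. In the basis above, such elements are spanned by the $Y^d$, the $f_g^dx_g$ with $d\geq1$, and the mixed multiples of the $x_g$. By (c), the centre is therefore generated by the $y_g$ and the four cubic elements $f_gx_g$. ∎

## 8. Proof of Theorem B(2)

Assume $\alpha_1\alpha_2\alpha_3\Delta\ne0$ and $\Delta'=0$. Then $\prod(1\pm\alpha_i)=\pm\Delta$, so no $\alpha_i$ is $\pm1$. The value of $\Delta$ at $(\alpha_1^{-1},\alpha_2^{-1},\alpha_3^{-1})$ is $\Delta'/(\alpha_1\alpha_2\alpha_3)=0$. Hence $S=A(\alpha_1^{-1},\alpha_2^{-1},\alpha_3^{-1})$ is a non-degenerate Sklyanin algebra. Put $B=S/(\Omega_1,\Omega_2)$.

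Identify $V$ with $V^*$ by the bilinear form $\operatorname{diag}(-1,1,1,1)$. The relations of $A$ are then orthogonal to those of $S$. The elements $\Omega_1,\Omega_2$ of $S$ pair with $Y$ as $-p_0$ and $-p_1/(\alpha_2\alpha_3)$. Let $L=\ker p_0\cap\ker p_1\subset Y$, which has dimension two. Comparing dimensions of relation spaces gives
$$A/(L)\cong B^!.$$
By (F3), the Hilbert series of $B^!$ is
$$\frac1{H_B(-t)}=\frac{(1+t)^2}{(1-t)^2}=1+\sum_{n\ge1}4n\,t^n.$$

It remains to measure the ideal $(L)=LA$. Put
$$\ell_0=(\alpha_2+\alpha_3)y_1+(1-\alpha_3)y_2-(1+\alpha_2)y_3,\qquad \ell_i=\psi_i(\ell_0).$$
Here $\alpha_2+\alpha_3\ne0$, since otherwise $\Delta'=1-\alpha_2^2\ne0$. So in each $\ell_g$ the coefficient of $y_g$ is zero and the other three are nonzero.

Equation (7), with all $\lambda_i=1$, gives $4\ell_0x_0=\Delta'(T_3-T_2)=0$. Applying the $\psi_i$ gives $\ell_gx_g=0$ for all $g$. Applying $\rho_0$ and $\rho_1$ then shows that $\ell_g\in L$. Thus any two of the $\ell_g$ form a basis of $L$.

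Since $L$ is central, it annihilates every word containing two different letters. So for $n\ge3$,
$$(LA)_n=\sum_g Lx_g^{n-2}.$$
Each summand has dimension at most one. The map $\pi_g$ is nonzero on the $g$-th summand and zero on the others. Hence $\dim(LA)_n=4$, and $\dim A_n=4n+4$ for $n\ge3$. ∎
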